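\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\numberwithin{equation}{section}
\journal{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\sle}{\mathrm{SLE}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Chordal SLE with $4<\kappa<8$ \\ in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the chordal Schramm--Loewner evolution $\mathrm{SLE}_\kappa$, $4<\kappa<8$, in every finitely connected domain. In this range the curve can touch the holes. When it does, the Komatu--Loewner equation explodes and Lawler's definition by the Brownian loop measure breaks down. We show that there is nevertheless exactly one conformally covariant family of finite measures on curves which extends the simply connected $\mathrm{SLE}_\kappa$ and has the restriction and domain Markov properties. We also prove that this family is reversible. For $\kappa \geq 6$, the finiteness of the partition function comes from a supermartingale built from a Dirichlet energy.
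\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The Schramm--Loewner evolution (SLE) describes the interfaces of critical lattice models in the plane. In a simply connected domain, conformal invariance and the domain Markov property determine it up to a parameter $\kappa$. In a multiply connected domain, a canonical SLE has been defined for $\kappa \leq 4$, where the curve is simple. The present paper treats the range $4<\kappa<8$, where the curve touches itself and the boundary. We start by reviewing the two existing approaches and the point at which each of them stops.

Let $\uhp$ be the upper half-plane. Chordal $\sle_\kappa$ \cite{Sc00} is the solution of
\begin{equation} \label{eq:Loewner}
\frac{d}{dt}g_t(z)=\frac{2}{g_t(z)-W_t}, \quad g_0(z)=z \in \uhp,
\end{equation}
where $W_t=\sqrt{\kappa}B_t$ and $B$ is a standard Brownian motion. For $\kappa<8$ it is generated by a curve \cite{RS05}, whose law is invariant under time reversal \cite{Zh08, MS16}. The range $4<\kappa<8$ contains the percolation interface, and it is the range predicted for the random-cluster models with $0<q<4$.

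The first approach to multiply connected domains generalizes the equation \eqref{eq:Loewner}. It goes back to Komatu \cite{Ko50} and was developed by Bauer and Friedrich \cite{BF08}, Lawler \cite{La06}, and Chen, Fukushima and Rohde \cite{CFR16}. On a \emph{standard slit domain}, which is $\uhp$ with finitely many horizontal slits removed, one obtains the \emph{Komatu--Loewner equation}
\begin{equation} \label{eq:KL}
\frac{d}{dt}g_t(z)=-2\pi\Psi_{D_t}(g_t(z), \xi(t)).
\end{equation}
Here $\Psi_{D_t}$ is a complex Poisson kernel of the moving slit domain $D_t$. Chen and Fukushima \cite{CF18} let $\xi$ and the slits solve a system of SDEs, and called the result the stochastic Komatu--Loewner evolution. Murayama \cite{Mu19} extended \eqref{eq:KL} from simple curves to continuously growing hulls, as is needed for $\kappa>4$, and proved locality for $\kappa=6$. In this approach the drift of $\xi$ is an arbitrary function of the moduli. Moreover, the evolution is defined only until the hull reaches a slit. For the explosion of the equation, see \cite{Mu20}.

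The second approach, due to Lawler \cite{La09, La11}, removes the arbitrariness when $\kappa \leq 4$. One regards SLE in a domain $S$ as a measure $\mu_S$, whose total mass is called the \emph{partition function}. For $S' \subset S$ one requires the \emph{restriction property}
\begin{equation} \label{eq:restr}
\mu_{S'}(d\gamma)=\exp\Big(\frac{c}{2}\,m_S(\gamma, S \setminus S')\Big)\,\mu_S(d\gamma)
\end{equation}
on the curves which keep away from $S \setminus S'$. Here $c$ is the central charge, and $m_S(\gamma, S \setminus S')$ is the mass of the Brownian loops in $S$ meeting both sets. A simple curve has a simply connected neighborhood, so \eqref{eq:restr} determines $\mu_S$, and reversibility is inherited from the simply connected case. Lawler proved that the partition function is finite for $\kappa \leq 8/3$, and for $\kappa \leq 4$ in annuli, where his measure agrees with that of Zhan \cite{Zh15}. Aru and Bordereau \cite{AB24} proved finiteness in the chordal case for $8/3<\kappa \leq 4$ and any finite connectivity.

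For $\kappa>4$ this argument fails. The rule \eqref{eq:restr} itself forces the curve to touch the holes, because a simply connected subdomain may have part of its boundary on a hole. For such a curve we cannot fill in the hole and apply \eqref{eq:restr}, since the loop mass is infinite. Nor can we pass to a simply connected neighborhood, since the curve may also close a circuit around the hole. Hence neither the definition nor the reversibility can be read off from the simply connected theory. For $\kappa>6$ there is a further difficulty: narrow passages increase the partition function, so the usual monotonicity bounds point the wrong way. The closest results that we know in this range are the construction of multiple SLEs in simply connected domains \cite{Zh24, AHSY23} and that of conformal loop ensembles in an annulus \cite{GMQ21}.

Our purpose is to overcome these difficulties for all $4<\kappa<8$ and any finite connectivity. Theorem~\ref{thm:main} states that there is a unique conformally covariant family of finite measures which extends chordal $\sle_\kappa$ and satisfies \eqref{eq:restr} and the domain Markov property. It also states that this family is reversible. In a standard slit domain the curve solves \eqref{eq:KL} until it reaches a slit, and it continues past every such time to its target (Corollary~\ref{cor:KL}).

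We build the curve from small pieces, each of which is an ordinary SLE in a simply connected chart (Section~\ref{subsec:constr}). This is in the spirit of the localization of Dub\'edat \cite{Du15}. Reversibility is obtained by exchanging pieces grown from the two ends (Section~\ref{subsec:rev}). The idea of such an exchange is due to Dub\'edat \cite{Du07} and Zhan \cite{Zh08}. In our setting the two pieces may touch each other, and they may do so like two different curves. Finiteness is proved in Section~\ref{subsec:finite}. For $\kappa<6$ we compare with the universal cover, as Lawler \cite{La11} did for the annulus. For $\kappa \geq 6$ we use a power of the free field partition function, which appears for $\kappa=4$ in \cite{Du09, AB24}. We show in Section~\ref{sec:energy} that this power yields a supermartingale.

\section{Preliminaries}
\label{sec:prel}

The following conventions are used throughout.
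\begin{itemize}
\item $4<\kappa<8$, $h:=(6-\kappa)/(2\kappa)$ and $c:=(3\kappa-8)h$. Both $h$ and $c$ have the sign of $6-\kappa$.
\item A \emph{domain} $S$ is a finitely connected proper subdomain of the Riemann sphere, no complementary component of which is a point. Its prime end compactification is $\overline{S}$, and $\partial S$ is the set of prime ends.
\item A \emph{marked domain} $(S,a,b)$ has two distinct prime ends $a, b$ on one boundary component, called the outer one. The other complementary components are the \emph{holes}. By Koebe's theorem, $S$ has a \emph{circle model}: it is conformally a disc with disjoint closed discs removed, with $a$ and $b$ on the outer circle.
\item A subdomain $S' \subset S$ \emph{agrees with $S$ near} a compact set $C \subset \overline{S}$ if it contains $O \cap S$ for a neighborhood $O$ of $C$ in $\overline{S}$. We then regard $C$ as a subset of $\overline{S'}$ too.
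\item $m_S$ is the Brownian loop measure on $S$ \cite{LW04}, normalized as in \cite{La05}, and $m_S(A,A')$ is the mass of the loops meeting both $A$ and $A'$. It is conformally invariant. If $S'$ agrees with $S$ near $C$, then $m_S(C, S \setminus S')<\infty$.
\item A \emph{coordinate} at a prime end maps a one-sided neighborhood of it conformally onto a neighborhood of $0$ in $\uhp$. A quantity has \emph{weight} $w$ there if it is multiplied by $\varphi'(0)^{-w}$ when the coordinate $z$ is replaced by $\varphi(z)$. Within one formula, a single coordinate is used at a prime end shared by several domains.
\item For a simply connected $V$, $H_V(a,b)$ is the boundary Poisson kernel, normalized by $H_{\uhp}(x,y)=(x-y)^{-2}$. It has weight $1$ at $a$ and at $b$, and it increases with $V$.
\end{itemize}

\subsection{Non-crossing curves in finitely connected domains}
\label{subsec:curves}

Let $(S,a,b)$ be a marked domain and $\gamma \colon [0,T] \to \overline{S}$ a curve from $a$ to $b$, taken modulo reparametrization. We call $\gamma$ \emph{non-crossing} if it reaches $b$ only at time $T$ and the following holds for each $t<T$. There are a component $S_t$ of $S \setminus \gamma[0,t]$ and a prime end $x_t$ of $S_t$ such that $\gamma[t,T]$ is a curve in $\overline{S_t}$ from $x_t$ to $b$ which spends no interval of time on $\partial S_t$. Then $(S_t,x_t,b)$ is again a marked domain.

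The pair $\eta=(\gamma[0,t],x_t)$ is called a \emph{path towards $b$}, and we write $S_\eta:=S_t$ and $x_\eta:=x_t$. The prime end is recorded because a curve that has just hit a hole can go on to either side. One path can be towards many targets. A \emph{stopping time} is a measurable rule which decides from the path whether to stop. A measure on stopped paths counts only curves that are stopped before their end.

A \emph{chart} of $S$ is a simply connected subdomain $V$ agreeing with $S$ near $a$. A curve \emph{lies in} $V$ if $V$ agrees with $S$ near it. Charts are obtained as follows. Let $D$ be a circle model, and fix $\varepsilon_0>0$ such that every hole has diameter larger than $12\varepsilon_0$. Let $S$ be $D$, or a domain obtained from $D$ by successively removing paths. For $r \leq 6\varepsilon_0$, each component of $S \cap B(a,r)$ is simply connected. The component $V(a,r)$ at the prime end $a$ is therefore a chart, and every curve from $a$ that stays in $B(a,r)$ lies in it.

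For $\varepsilon \leq \varepsilon_0$, an \emph{$\varepsilon$-step} is a path stopped when it first reaches distance $\varepsilon$ from its starting point. Every non-crossing curve consists of finitely many $\varepsilon$-steps and a final piece, which does not reach distance $\varepsilon$ before its end.

\begin{lem} \label{lem:tube}
Let $\eta$ be a path towards $b$ that lies in a chart, and let $\beta$ be a simple arc in $S_\eta$ from $x_\eta$ to $b$. Then $\eta \cup \beta$ lies in a chart.
\end{lem}

\begin{proof}
Use a circle model of $S$. Let $\hat{\eta}$ be the union of $\eta$ and the bounded components of its complement in the plane. These components contain no hole, since $\eta$ lies in a simply connected subdomain. They do not meet $\beta$, since $\beta$ ends on the outer circle. Thus $\hat{\eta} \cup \beta$ is a continuum that does not separate the plane, and it is contained in a Jordan domain $J$ that contains no hole. The component of $J \cap S$ at $a$ is the required chart.
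\end{proof}

Backward induction on the $\varepsilon$-steps now shows that every non-crossing curve is homotopic in $\overline{S}$, with fixed endpoints, to a simple arc. Hence winding numbers assign a side, left or right, to each hole and to each point off the curve.

A \emph{coloring} $\chi$ gives each hole one of the values $\pi$ and $0$. The coloring of a curve gives $\pi$ to the holes on its left and $0$ to the others. A path $\eta$ is \emph{compatible} with $\chi$ if it has a continuation whose coloring is $\chi$. In that case we define a function $\theta_\eta$ on $S \setminus \eta$. On $S_\eta$ it is the bounded harmonic function equal to $\pi$ on the left boundary arc from $x_\eta$ to $b$, to $0$ on the right arc, and to $\chi$ on the remaining holes. On every other component it is the constant $\pi$ or $0$, according as the component is on the left or on the right. Computing winding numbers with a simple continuation, we see that the boundary value of $\theta_\eta$ at a prime end is given by the side of that prime end. In particular, it does not change when the path is prolonged compatibly.

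\subsection{Chordal SLE in simply connected domains}
\label{subsec:sc}

Let $V$ be simply connected. We write $P_V^{a,b}$ for the law of chordal $\sle_\kappa$ in $V$, and put $\sle_V^{a,b}:=H_V(a,b)^hP_V^{a,b}$. We use the following known facts.

\begin{enumerate}
\item[(S1)] Under $P_V^{a,b}$ the curve is non-crossing, it almost surely avoids any given prime end other than $a$ and $b$, and $V_t$ shrinks to $b$ \cite{RS05, La05}. With positive probability it avoids a given closed subset of $\partial V \setminus \{a,b\}$ and hits a given open arc disjoint from that set \cite[Section~2]{MW17}.

\item[(S2)] The time reversal of $\sle_V^{a,b}$ is $\sle_V^{b,a}$ \cite{MS16}.

\item[(S3)] For distinct prime ends $a,a',b,b'$,
\[
\sle_V^{a,a'}(d\gamma)\,\sle_{V \setminus \gamma}^{b,b'}(d\gamma')
=\sle_V^{b,b'}(d\gamma')\,\sle_{V \setminus \gamma'}^{a,a'}(d\gamma).
\]
On each side, the second factor is taken in the component that has both of its marked points, and it is zero if there is no such component. This is the cascade relation for two non-simple SLEs \cite{Zh24, AHSY23}.

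\item[(S4)] Let $V'$ be a chart of $V$ cut out by finitely many crosscuts, and let $b' \in \partial V' \setminus \{a\}$. Put
\[
M_t:=\exp\Big(\frac{c}{2}m_V(\gamma[0,t], V \setminus V')\Big)
\left(\frac{H_{V'_t}(x_t,b')}{H_{V_t}(x_t,b)}\right)^h .
\]
Let $\vartheta$ be the first time at which the curve meets $\overline{V \setminus V'} \cup \{b'\}$, disconnects a part of this set from $b$, or ends. There are stopping times $\vartheta_n \uparrow \vartheta$ such that, up to time $\vartheta_n$, the law $P_{V'}^{a,b'}$ has density $M_{\vartheta_n}/M_0$ with respect to $P_V^{a,b}$. See \cite[Section~5]{LSW03} and \cite{La09}.
\end{enumerate}

Given a stopping time, define a measure on stopped paths by
\begin{equation} \label{eq:lambda}
\lambda_V^b(d\eta):=\left(\frac{H_V(a,b)}{H_{V_\eta}(x_\eta,b)}\right)^hP_V^{a,b}(d\eta).
\end{equation}
It has weight $h$ at $a$ and weight $-h$ at $x_\eta$. The Markov property of SLE reads
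\begin{equation} \label{eq:Markov}
\begin{split}
\sle_V^{a,b}(d(\eta\gamma'))&=\lambda_V^b(d\eta)\,\sle_{V_\eta}^{x_\eta,b}(d\gamma'), \\
\lambda_V^b(d(\eta\eta'))&=\lambda_V^b(d\eta)\,\lambda_{V_\eta}^b(d\eta'),
\end{split}
\end{equation}
where juxtaposition denotes concatenation.

\section{Dirichlet energy along a growing curve}
\label{sec:energy}

This section contains two analytic tools. The first carries our formulas through the times at which the topology of the domain changes. The second is the supermartingale used for $\kappa \geq 6$.

Let $(S,a,b)$ be a marked domain with a coloring $\chi$, and let $\theta$ be the function of Section~\ref{subsec:curves} for the trivial path. Given coordinates $z_a$ and $z_b$, we define the regularized energy
\[
\En_\chi(S):=\lim_{r \to 0}\left(\frac{1}{\pi}\int_{S \setminus (\{|z_a|<r\} \cup \{|z_b|<r\})}|\nabla\theta|^2-2\log\frac{1}{r}\right).
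\]
The quantity $e^{-\En_\chi(S)}$ has weight $1$ at $a$ and at $b$. If $S$ is simply connected, it equals $H_S(a,b)$, as one checks in $\uhp$.

\begin{lem} \label{lem:cont}
Let $\gamma[0,T]$ be a path in $S$ towards $b$ that is compatible with $\chi$. Suppose that it lies in a chart $V$ and is a path towards $b'$ in $V$. Then
\[
t \longmapsto \En_\chi(S_t)+\log H_{V_t}(x_t,b')
\]
is continuous on $[0,T]$.
\end{lem}

\begin{proof}
Use a circle model of $S$. Let $\theta_t$ and $\theta'_t$ be the functions attached to the path up to time $t$ in $(S,a,b)$ and in $(V,a,b')$, respectively. When $\gamma(t)$ is on $\partial S$, the touched boundary adjoins $x_t$ on one side, and this side gives its boundary value for both functions. The boundary values on $\partial S$ are locally constant away from the marked points. Hence the path has a neighborhood $O$, away from $S \setminus V$, $b$ and $b'$, in which $\theta_t$ and $\theta'_t$ have the same boundary values for all $t$.

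Take a smooth function $\zeta$ that is supported in $O$ and equals $1$ near the path. In $O$, the difference $u_t:=\theta_t-\theta'_t$ is bounded and harmonic off the path, and it has zero boundary values. In a coordinate at $x_t$ we have $u_t=O(|z|)$ and $|\nabla(\theta_t+\theta'_t)|=O(|z|^{-1})$. Green's formula therefore gives
\[
\int\zeta\,\big(|\nabla\theta_t|^2-|\nabla\theta'_t|^2\big)=-\int u_t\,\nabla\zeta\cdot\nabla(\theta_t+\theta'_t).
\]
So $\pi$ times the function in the statement equals
\begin{equation} \label{eq:cutoff}
\int_S(1-\zeta)|\nabla\theta_t|^2-\int_V(1-\zeta)|\nabla\theta'_t|^2-\int u_t\,\nabla\zeta\cdot\nabla(\theta_t+\theta'_t),
\end{equation}
where the first two integrals are regularized at $b$ and $b'$.

For $s<t$, the value $|\theta_s-\theta_t|$ is at most $\pi$ times the probability that Brownian motion hits $\gamma[s,t]$ before leaving $S$. Away from the path, this tends to zero uniformly as $t-s \to 0$. There, $\theta_s-\theta_t$ is harmonic and has zero boundary values. Its gradient thus tends to zero in $L^2$ on the support of $1-\zeta$ by Caccioppoli's inequality, and uniformly near $b$ by reflection. The same holds for $\theta'$. Hence \eqref{eq:cutoff} is continuous in $t$.
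\end{proof}

Next let $S=\uhp \setminus K$, where $K \subset \uhp$ is the union of the holes, and let $a=0$, $b=\infty$. Let $k_S$ be the Poisson kernel of $S$ with pole at $0$. By reflection, there are real numbers $A_1$, $A_2$, $\Gamma$ such that, near $0$,
\begin{equation} \label{eq:expand}
\begin{split}
\theta(z)&=\arg z+\Im(A_1z+A_2z^2)+O(|z|^3), \\
k_S(z)&=\Im(-1/z)-\Gamma\,\Im z+O(|z|^2).
\end{split}
\end{equation}

\begin{lem} \label{lem:ineq}
For every coloring, $\Gamma+A_2-\frac{1}{2}A_1^2 \geq 0$.
\end{lem}

\begin{proof}
Let $\tilde{S}$ be the universal cover of $S$, let $\mathcal{G}$ be its deck group, and fix a lift $\tilde{a}$ of $0$. On $\tilde{S}$ there is a holomorphic function $F$ with $\arg F=\theta$ and $F(z)=z\exp(A_1z+A_2z^2+\cdots)$ near $\tilde{a}$. Since $0<\theta<\pi$, the harmonic function $U:=\Im(-1/F)$ is positive. Near $\tilde{a}$,
\[
U(z)=\Im(-1/z)+\big(A_2-\tfrac{1}{2}A_1^2\big)\Im z+O(|z|^2).
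\]
We must therefore show that the normal derivative of $U-k_S$ at $\tilde{a}$ is non-negative.

Because $\theta$ is single-valued on $S$, we have $U \circ g=\varrho(g)U$ for a homomorphism $\varrho \colon \mathcal{G} \to (0,\infty)$. Let $\tilde{k}$ be the Poisson kernel of $\tilde{S}$ with pole at $\tilde{a}$, normalized in the coordinate $z$. Then $k_S=\sum_{g}\tilde{k} \circ g$. At the point $g^{-1}\tilde{a}$, the function $U$ has the same singularity as $\varrho(g)^{-1}\tilde{k} \circ g$. The Herglotz representation thus yields
\[
U \geq \sum_{g \in \mathcal{G}}\varrho(g)^{-1}\,\tilde{k} \circ g.
\]
For $g \neq 1$, the normal derivative of $\tilde{k} \circ g$ at $\tilde{a}$ is $H_g:=H_{\tilde{S}}(g\tilde{a},\tilde{a})$. The symmetry of the boundary Poisson kernel gives $H_g=H_{g^{-1}}$. Consequently the normal derivative of $U-k_S$ is at least
\[
\sum_{g \neq 1}\big(\varrho(g)^{-1}-1\big)H_g=\frac{1}{2}\sum_{g \neq 1}\big(\varrho(g)+\varrho(g)^{-1}-2\big)H_g \geq 0. \qedhere
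\]
\end{proof}

We now run the $\sle_\kappa$ \eqref{eq:Loewner} in $\uhp$ and put
\begin{equation} \label{eq:sigman}
\sigma_n:=n \wedge \inf\{t;\ \dist(W_t,g_t(K)) \leq 1/n\}.
\end{equation}
These times increase to the first time $\sigma$ at which the curve touches a hole or disconnects one from $\infty$. For $t<\sigma$ we use the coordinate $g_t-W_t$ at $x_t$ and the coordinate $-1/z$ at $\infty$. We let $A_1$, $A_2$, $\Gamma$ denote the coefficients \eqref{eq:expand} of the domain $g_t(S_t)-W_t$. They are bounded up to time $\sigma_n$.

\begin{prop} \label{prop:super}
Suppose that the holes are discs, and put
\[
N_t:=\exp\Big(\frac{c}{2}m_{\uhp}(\gamma[0,t],K)-h\,\En_\chi(S_t)\Big), \quad t<\sigma.
\]
Then
\begin{equation} \label{eq:Ito}
\frac{dN_t}{N_t}=2h\sqrt{\kappa}\,A_1\,dB_t+2h(\kappa-4)\Big(\Gamma+A_2-\frac{1}{2}A_1^2\Big)\,dt.
\end{equation}
In particular, $N$ is a local supermartingale if $\kappa \geq 6$.
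\end{prop}

\begin{proof}
The computation is the one behind the coupling of SLE with the free field \cite{Du09, IK13}. Put $X_t:=g_t-W_t$. On the fixed circles $\partial K$, consider the functions
\[
f_t:=\chi-\arg X_t, \qquad p_t:=\Im X_t^{-1}, \qquad q_t:=\Im X_t^{-2}.
\]
Let $G_t$ be the integral operator on $\partial K$ whose kernel is the Green function
\[
G_t(z,w):=\log\left|\frac{X_t(z)-\overline{X_t(w)}}{X_t(z)-X_t(w)}\right|.
\]
It is a symmetric isomorphism from $H^{-1/2}(\partial K)$ onto $H^{1/2}(\partial K)$. By \eqref{eq:Loewner} and It\^o's formula,
\begin{equation} \label{eq:variation}
df_t=\sqrt{\kappa}\,p_t\,dB_t+\Big(\frac{\kappa}{2}-2\Big)q_t\,dt,
\qquad \frac{d}{dt}G_t=-4\,p_t \otimes p_t.
\end{equation}

Put $\rho_t:=G_t^{-1}f_t$. Then $\arg X_t+G_t\rho_t$ equals $\theta_t$ on $S_t$, and it equals $\chi$ inside the holes. The cross term in its Dirichlet integral vanishes, because $\arg X_t$ is harmonic and $G_t\rho_t$ is zero on the outer boundary. Hence
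\[
\En_\chi(S_t)=2\langle f_t,G_t^{-1}f_t\rangle .
\]
As $X=X_t(z) \to 0$, we have
\[
G_t(z,w)=-2p_t(w)\,\Im X-q_t(w)\,\Im X^2+O(|X|^3).
\]
The Green function of $S_t$ is $G_t(z,z')-\langle G_t(z,\cdot),G_t^{-1}G_t(z',\cdot)\rangle$. Comparing these two facts with \eqref{eq:expand}, we find
\[
A_1=-2\langle\rho_t,p_t\rangle, \qquad A_2=-\langle\rho_t,q_t\rangle, \qquad \Gamma=2\langle p_t,G_t^{-1}p_t\rangle .
\]
It\^o's formula and \eqref{eq:variation} now give
\begin{align*}
d\En_\chi(S_t)&=4\langle\rho_t,df_t\rangle+2\kappa\langle p_t,G_t^{-1}p_t\rangle\,dt+8\langle\rho_t,p_t\rangle^2\,dt \\
&=-2\sqrt{\kappa}\,A_1\,dB_t+\big((8-2\kappa)A_2+\kappa\Gamma+2A_1^2\big)\,dt.
\end{align*}
The number $\Gamma$ is the mass of the Brownian bubbles at $W_t$ that meet $g_t(K)$. The decomposition of loops into bubbles (\cite{LW04}, \cite[Chapter~5]{La05}) thus gives $dm_{\uhp}(\gamma[0,t],K)=2\Gamma\,dt$. The identities $c-\kappa h=2h(\kappa-4)$ and $2\kappa h^2-2h=-h(\kappa-4)$ then lead to \eqref{eq:Ito}. For $\kappa \geq 6$ we have $h \leq 0$, so the drift is non-positive by Lemma~\ref{lem:ineq}.
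\end{proof}

\section{SLE in finitely connected domains}
\label{sec:main}

\subsection{Construction of the measure}
\label{subsec:constr}

We first check that the measure \eqref{eq:lambda} depends on the domain only through a loop mass, and not at all on the target. The point is that this remains true after the curve has cut off parts of the boundary.

\begin{lem} \label{lem:local}
Let $V$ be simply connected and let $V'$ be a chart of $V$. For any stopping time,
\[
\lambda_{V'}^{b'}(d\eta)=\exp\Big(\frac{c}{2}m_V(\eta,V \setminus V')\Big)\lambda_V^b(d\eta)
\]
on the set of paths that lie in $V'$, are towards $b$ in $V$, and are towards $b'$ in $V'$.
\end{lem}

\begin{proof}
Each such path lies in a smaller chart $V''$ cut out by finitely many crosscuts, and it is towards some $b''$ in $V''$. The pair $(V'',b'')$ can be taken from a fixed countable family. We may compare both $V$ and $V'$ with $V''$, so it suffices to treat the setting of (S4). The claim then says that $P_{V'}^{a,b'}$ has density $M/M_0$ with respect to $P_V^{a,b}$ on our set. For paths stopped before $\vartheta$, this is (S4).

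If a path of our set reaches time $\vartheta$, then at that time it cuts off some of the crosscuts without touching them. Lemma~\ref{lem:cont} with $S=V$ shows that $M_{\vartheta_n} \to M_\vartheta \in (0,\infty)$. Consider the $\sigma$-field generated by all the paths $\gamma[0,\vartheta_n]$, which determine $\gamma[0,\vartheta]$. On it, the singular part of $P_{V'}^{a,b'}$ with respect to $P_V^{a,b}$ is carried by $\{M_{\vartheta_n} \to \infty\}$, and the remaining part has density $\lim_n M_{\vartheta_n}/M_0$. Hence the claim holds at time $\vartheta$. We restart there by \eqref{eq:Markov}, with fewer crosscuts, and conclude by induction.
\end{proof}

Taking $V'=V$, we see that the measures $\lambda_V^{b'}$ agree wherever two of them are defined. They are therefore restrictions of a single measure $\lambda_V$ on the paths from $a$ that are towards some target. Countably many targets suffice to describe it, because the possible targets of a path form an open arc.

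Now let $(S,a,b)$ be any marked domain and $V$ a chart. A path $\eta$ in $V$ that lies in $V$ is also a path in $S$, and $S_\eta$ is the component containing $V_\eta$. On the paths lying in $V$ that are towards $b$ in $S$, and on the complete curves lying in $V$, we put respectively
\begin{equation} \label{eq:local}
\begin{split}
\lambda_S(d\eta)&:=\exp\Big(-\frac{c}{2}m_S(\eta,S \setminus V)\Big)\lambda_V(d\eta), \\
\mu_S^{a,b}(d\gamma)&:=\exp\Big(-\frac{c}{2}m_S(\gamma,S \setminus V)\Big)\sle_V^{a,b}(d\gamma).
\end{split}
\end{equation}
These formulas do not depend on $V$. For the first, compare two charts with the component of their intersection at $a$, using Lemma~\ref{lem:local}. For the second, do the same up to the time at which the unexplored part has shrunk into that component. By (S1) this happens before the end.

A \emph{subdivision} is an increasing sequence of stopping times such that each piece of the curve lies in a chart of the current domain. This chart must be chosen from the path at the start of the piece. The $\varepsilon$-steps, with the charts $V(\cdot,2\varepsilon)$, form a subdivision that cuts every curve into finitely many pieces.

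\begin{dfn} \label{dfn:mu}
On the curves $\gamma=\eta_1\cdots\eta_n$ that are cut into $n$ pieces, we put
\begin{equation} \label{eq:product}
\mu_S^{a,b}(d\gamma):=\lambda_{S_0}(d\eta_1)\cdots\lambda_{S_{n-2}}(d\eta_{n-1})\,\mu_{S_{n-1}}(d\eta_n),
\end{equation}
where $S_j:=S_{\eta_1\cdots\eta_j}$ and the factors are given by \eqref{eq:local}. The measure $\mu_S^{a,b}$ is the sum over $n$, and $Z(S)$ denotes its total mass. For a general stopping time, $\lambda_S$ is the corresponding product of factors $\lambda$.
\end{dfn}

The weights at the intermediate tips cancel, so $\mu_S^{a,b}$ has weight $h$ at $a$ and at $b$.

\begin{prop} \label{prop:basic}
The measures $\mu_S^{a,b}$ and $\lambda_S$ do not depend on the subdivision. They have the following properties.
\begin{enumerate}
\item[{\rm (i)}] A conformal map of marked domains carries $\mu$ to $\mu$, when the coordinates are transported by the map. If $S$ is simply connected, then $\mu_S^{a,b}=\sle_S^{a,b}$.
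\item[{\rm (ii)}] If $(S',a,b)$ is a marked domain and $S' \subset S$ agrees with $S$ near $a$ and $b$, then \eqref{eq:restr} holds on the curves near which $S'$ agrees with $S$. The same formula relates $\lambda_{S'}$ to $\lambda_S$.
\item[{\rm (iii)}] For every stopping time, $\mu_S^{a,b}(d(\eta\gamma'))=\lambda_S(d\eta)\,\mu_{S_\eta}^{x_\eta,b}(d\gamma')$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\eta\eta'$ lies in a chart $V$. Sorting loops according to whether they meet $\eta$, we get
\begin{equation} \label{eq:add}
m_S(\eta\eta',S \setminus V)=m_S(\eta,S \setminus V)+m_{S_\eta}(\eta',S_\eta \setminus V_\eta).
\end{equation}
By \eqref{eq:Markov} and \eqref{eq:add}, splitting a piece at a stopping time does not change \eqref{eq:product}. Any two subdivisions have a common refinement. They therefore give the same measure on the curves that both of them cut into finitely many pieces.

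The notion of subdivision is conformally invariant, and a simply connected domain is its own chart. This proves (i). Inserting the given stopping time into a subdivision proves (iii).

For (ii), work in a circle model of $S$ and consider the curves at distance more than $2\varepsilon$ from $S \setminus S'$. The charts $V(\cdot,2\varepsilon)$ then serve for both domains. The ratio of the $j$-th factors in \eqref{eq:product} is $\exp(\frac{c}{2}m_{S_{j-1}}(\eta_j,S \setminus S'))$. The product of these ratios is the density in \eqref{eq:restr}. It remains to let $\varepsilon \downarrow 0$.
\end{proof}

\subsection{Reversibility}
\label{subsec:rev}

We fix a circle model $D$ and a number $\varepsilon \leq \varepsilon_0$. In this subsection $(S,a,b)$ is any marked domain obtained from $D$ by removing paths from the two ends. Distances are measured in $D$, so the rule that stops an $\varepsilon$-step does not depend on what has grown from the other end. We write $\lambda_S^{\rightarrow}$ for the measure of the $\varepsilon$-step from $a$ towards $b$, and $\lambda_S^{\leftarrow}$ for that of the $\varepsilon$-step from $b$ towards $a$.

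\begin{lem} \label{lem:commute}
$\lambda_S^{\rightarrow}(d\eta)\,\lambda_{S_\eta}^{\leftarrow}(d\beta)=\lambda_S^{\leftarrow}(d\beta)\,\lambda_{S_\beta}^{\rightarrow}(d\eta)$.
\end{lem}

\begin{proof}
If $|a-b| \geq 4\varepsilon$, we use the charts $V(a,2\varepsilon)$ and $V(b,2\varepsilon)$. Otherwise we use the components of $S \cap B(a,6\varepsilon)$ at $a$ and at $b$. The two charts are either disjoint or equal. Let $V$ be their union. By \eqref{eq:local}, the left-hand side is
\[
\exp\Big(-\frac{c}{2}m_S(\eta \cup \beta,S \setminus V)\Big)\lambda_V(d\eta)\,\lambda_{V \setminus \eta}(d\beta),
\]
restricted to the pairs whose tips belong to the same component of $S \setminus (\eta \cup \beta)$. Each factor $\lambda$ is taken in the component that contains its starting point. The exponential and the restriction are symmetric in $\eta$ and $\beta$. It remains to show, on this set of pairs, that
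\begin{equation} \label{eq:commV}
\lambda_V(d\eta)\,\lambda_{V \setminus \eta}(d\beta)=\lambda_V(d\beta)\,\lambda_{V \setminus \beta}(d\eta).
\end{equation}
This is trivial if the charts are disjoint. If they are equal, there are two cases.

\emph{The tips belong to the same component $V_0$ of $V \setminus (\eta \cup \beta)$.}
Restrict $\sle_V^{a,b}$ to the curves whose first $\varepsilon$-step from $a$ ends before the first $\varepsilon$-step from $b$ is entered. Apply \eqref{eq:Markov} at $a$, reverse the rest by (S2), and apply \eqref{eq:Markov} at $b$. This shows that the marginal of $(\eta,\beta)$ is the left-hand side of \eqref{eq:commV} multiplied by $H_{V_0}(x_\eta,x_\beta)^h$. Starting at $b$ instead, we get the right-hand side multiplied by the same positive and finite factor.

\emph{The tips belong to different components $V_1$ and $V_2$.}
The tips can be joined in $S \setminus (\eta \cup \beta)$, so each of $V_1$ and $V_2$ has an arc of the circle $\partial B(a,6\varepsilon)$ on its boundary. By countable additivity we may fix $a',b' \in \partial V$ and consider only the pairs with $a' \in \partial V_1$ and $b' \in \partial V_2$. We compute the marginal of $(\eta,\beta)$ on this set under the measure in (S3).

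Start from the left-hand side of (S3) and split off $\eta$ by \eqref{eq:Markov}. If $b$ and $b'$ are prime ends of $V_\eta$, exchange the two remaining curves by (S3) in $V_\eta$. Otherwise these curves lie in different components and can be exchanged trivially. Now split off $\beta$. What remains is one SLE in $V_1$ and one in $V_2$. The marginal is thus the left-hand side of \eqref{eq:commV} multiplied by
\[
H_{V_1}(x_\eta,a')^h\,H_{V_2}(x_\beta,b')^h \in (0,\infty).
\]
Starting from the right-hand side of (S3), we get the right-hand side of \eqref{eq:commV} multiplied by the same factor.
\end{proof}

\begin{prop} \label{prop:rev}
The time reversal of $\mu_S^{a,b}$ is $\mu_S^{b,a}$.
\end{prop}

\begin{proof}
Consider the curves $\gamma$ whose reversal contains a complete $\varepsilon$-step $\beta$, and let $\gamma'$ be the part of $\gamma$ that precedes $\beta$. We claim that
\begin{equation} \label{eq:back}
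\mu_S^{a,b}(d\gamma)=\lambda_S^{\leftarrow}(d\beta)\,\mu_{S_\beta}^{a,x_\beta}(d\gamma').
\end{equation}
We prove this for all $(S,a,b)$ at once, by induction on the number $n$ of $\varepsilon$-steps of $\gamma'$.

If $n=0$, the whole curve lies in $V(a,6\varepsilon)$. Then \eqref{eq:back} follows from \eqref{eq:local}, (S2), \eqref{eq:Markov} and \eqref{eq:add}. If $n \geq 1$, write $\gamma'=\eta\gamma''$, where $\eta$ is the first $\varepsilon$-step. Let $S''$ be the domain left after removing $\eta$ and $\beta$. Proposition~\ref{prop:basic}~(iii), the induction hypothesis in $S_\eta$, and Lemma~\ref{lem:commute} give
\begin{align*}
\mu_S^{a,b}(d\gamma)&=\lambda_S^{\rightarrow}(d\eta)\,\lambda_{S_\eta}^{\leftarrow}(d\beta)\,\mu_{S''}^{x_\eta,x_\beta}(d\gamma'') \\
&=\lambda_S^{\leftarrow}(d\beta)\,\lambda_{S_\beta}^{\rightarrow}(d\eta)\,\mu_{S''}^{x_\eta,x_\beta}(d\gamma'').
\end{align*}
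The last two factors make up $\mu_{S_\beta}^{a,x_\beta}(d\gamma')$, which proves \eqref{eq:back}.

We iterate \eqref{eq:back} until the reversal of the remaining curve has no complete $\varepsilon$-step. That curve lies in a chart, where (S2) reverses it. The resulting expression is the product \eqref{eq:product} for $\mu_S^{b,a}$.
\end{proof}

\subsection{Finiteness of the partition function}
\label{subsec:finite}

Let $\tilde{S}$ be the universal cover of $S$, and fix a lift $\tilde{a}$ of $a$. A homotopy class $\alpha$ of curves from $a$ to $b$ corresponds to a lift $\tilde{b}$ of $b$. We put $H_\alpha(S):=H_{\tilde{S}}(\tilde{a},\tilde{b})$, with the coordinates lifted from $S$. The class is called \emph{simple} if it contains a simple arc.

\begin{prop} \label{prop:small}
If $4<\kappa<6$, then
\[
Z(S) \leq \sum_{\alpha\ \mathrm{simple}}H_\alpha(S)^h<\infty.
\]
\end{prop}

\begin{proof}
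Here $c>0$ and $h>0$. Let $S$ be a circle model, and fix a class $\alpha$. Let $\eta$ be the first $\varepsilon$-step of a curve in this class, lying in the chart $V$. We identify $\eta$ and $V$ with their lifts at $\tilde{a}$. For a contractible loop $\omega$ in $S$, let $n(\omega)$ be the number of lifts of $\omega$ that meet $\eta$, and put
\[
I(\eta):=\int(n(\omega)-1)^+\,m_S(d\omega),
\]
the integral being over contractible loops. The loops in $\tilde{S}$ are the lifts of the contractible loops in $S$. Hence
\[
m_{\tilde{S}}(\eta,\tilde{S} \setminus V) \leq m_S(\eta,S \setminus V)+I(\eta).
\]
By \eqref{eq:local} and Lemma~\ref{lem:local}, this gives $\lambda_S \leq e^{cI/2}\lambda_{\tilde{S}}^{\tilde{b}}$ on the steps in question.

All lifts of $\eta$ are attached to the boundary of $\tilde{S}$. So the component of the preimage of $S_\eta$ at the tip is simply connected, and it is the universal cover of $S_\eta$. It is contained in $\tilde{S}_\eta$, whence $H_\alpha(S_\eta) \leq H_{\tilde{S}_\eta}(x_\eta,\tilde{b})$. Consequently
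\[
e^{-cI(\eta)/2}\,H_\alpha(S_\eta)^h\,\lambda_S(d\eta) \leq H_\alpha(S)^h\,P_{\tilde{S}}^{\tilde{a},\tilde{b}}(d\eta).
\]
A final piece satisfies the same inequality, with $\mu_S$ in place of $H_\alpha(S_\eta)^h\lambda_S$. We apply this to each factor of \eqref{eq:product} and obtain
\begin{equation} \label{eq:Ieps}
\int_{\gamma \in \alpha}e^{-cI_\varepsilon(\gamma)/2}\,\mu_S^{a,b}(d\gamma) \leq H_\alpha(S)^h,
\end{equation}
where $I_\varepsilon(\gamma)$ is the sum of the $I(\eta_j)$, each computed in $S_{j-1}$.

We claim that $I_\varepsilon(\gamma) \to 0$ as $\varepsilon \downarrow 0$ for every $\gamma$. A loop $\omega$ contributes only for the piece $\eta_j$ that meets it first. To pass from one lift of $\eta_j$ to another, the lifted loop must travel a distance at least $\varepsilon_0$. Its contribution is thus bounded by the maximal number of disjoint subarcs of $\omega$ of diameter at least $\varepsilon_0$, and this number is $m_S$-integrable.

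If the contribution of $\omega$ does not tend to zero, then the first point of $\gamma$ on $\omega$ is a double point of $\omega$. Such loops form a null set. Indeed, that point would be the first point of $\gamma$ on $\omega(J)$ for some rational closed time interval $J$, and it would be visited again at a time outside $J$. But the point is determined by $\omega|_J$, and points are polar for the rest of the loop. The claim follows by dominated convergence. Fatou's lemma in \eqref{eq:Ieps} now gives $\mu_S^{a,b}(\alpha) \leq H_\alpha(S)^h$.

Only simple classes carry mass, by Section~\ref{subsec:curves}. To sum over them we use the counting argument of Birman and Series \cite{BS85}. Cut $S$ into a polygon along disjoint arcs joining the holes to the outer circle, away from $a$ and $b$. Let $n$ be the least number of crossings of these cuts by a curve in $\alpha$. For a simple class, this number is attained by a simple arc. The class is determined by how many of the $n+1$ disjoint pieces of that arc join each pair of sides, where $a$ and $b$ count as sides. The number of simple classes with a given $n$ is therefore bounded by a polynomial in $n$.

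On the other hand, there is a constant $q<1$ such that Brownian motion in $\tilde{S}$, started on a lift of a cut, reaches another such lift with probability at most $q$. Hence $H_\alpha(S) \leq Cq^n$, and the series converges.
\end{proof}

Let $Z_\chi(S)$ be the mass of the curves with coloring $\chi$. Then $Z(S)$ is the finite sum of the $Z_\chi(S)$.

\begin{prop} \label{prop:large}
If $6 \leq \kappa<8$, then $Z_\chi(S) \leq e^{-h\En_\chi(S)}$.
\end{prop}

\begin{proof}
Write $Y(S):=e^{-h\En_\chi(S)}$. We argue by induction on the number of holes. If there is none, both sides equal $H_S(a,b)^h$. Otherwise let $\sigma$ be the first time at which a hole is touched or disconnected from $b$. The final piece of the curve is an SLE in a chart, so by (S1) this happens before the end. Let
\[
\nu(d\eta):=Y(S_\eta)\,\lambda_S(d\eta)
\]
on the paths that are stopped at $\sigma$ and compatible with $\chi$. The domain $S_\eta$ has fewer holes than $S$. By Proposition~\ref{prop:basic}~(iii) and the induction hypothesis, it suffices to show that $\nu$ has mass at most $Y(S)$.

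We may assume that $S=\uhp \setminus K$ is as in Proposition~\ref{prop:super}, with $a=0$ and $b=\infty$. Let $\nu_n$ be defined like $\nu$, with the time $\sigma_n$ of \eqref{eq:sigman} in place of $\sigma$. By Proposition~\ref{prop:basic}~(ii), $\nu_n=N_{\sigma_n}P_{\uhp}^{0,\infty}$. By Proposition~\ref{prop:super}, $N_t \leq Y(S)L_t$, where $L$ is the stochastic exponential of $\int 2h\sqrt{\kappa}A_1\,dB$. Since $A_1$ is bounded up to $\sigma_n$, the measures $L_{\sigma_n}P_{\uhp}^{0,\infty}$ form a consistent sequence of probability measures. Kolmogorov's theorem gives a probability measure $Q$ on the sequences $(\gamma[0,\sigma_n])_n$ such that
\begin{equation} \label{eq:Q}
\nu_n \leq Y(S)\,Q \quad \text{on the events determined by } \gamma[0,\sigma_n].
\end{equation}

A compatible path stopped at $\sigma$ is determined by the sequence $(\gamma[0,\sigma_n])_n$. Indeed, its endpoint is obtained by continuity. If that point is on a hole, $\chi$ selects one of the two prime ends there. We may thus regard $\nu$ as a measure on the same space as $Q$, and we show that $\nu \leq Y(S)Q$.

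By continuity, the part of the path after $\sigma_k$ lies in a chart $V$ of $S_{\sigma_k}$ when $k$ is large. This part is towards some $b'$ in $V$. We can take $k$, and the rule that chooses $(V,b')$ from $\gamma[0,\sigma_k]$, from a countable family. It therefore suffices to prove $\nu \leq Y(S)Q$ on the set $E$ of paths for which one fixed choice works.

Write such a path as $\eta_0\eta_1$, where $\eta_0$ ends at time $\sigma_k$. By \eqref{eq:local} and \eqref{eq:lambda}, on $E$ we have
\[
\nu=N'_\sigma\,\lambda_S(d\eta_0)\,P_V^{x_{\eta_0},b'}(d\eta_1),
\]
where
\[
N'_t:=H_V(x_{\eta_0},b')^h\exp\Big(-\frac{c}{2}m_t-h\big(\En_\chi(S_t)+\log H_{V_t}(x_t,b')\big)\Big)
\]
and $m_t:=m_{S_{\eta_0}}(\gamma[\sigma_k,t],S_{\eta_0} \setminus V)$. For $n>k$, the same formula with $N'_{\sigma_n}$ represents $\nu_n$ on the corresponding set of paths stopped at $\sigma_n$. On $E$ we have $N'_{\sigma_n} \to N'_\sigma$ by Lemma~\ref{lem:cont}. Let $A$ be an event determined by some $\gamma[0,\sigma_j]$. Fatou's lemma and \eqref{eq:Q} give
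\[
\nu(A \cap E) \leq \liminf_{n \to \infty}\nu_n(A) \leq Y(S)\,Q(A).
\]
These events form an algebra which generates the $\sigma$-field. Hence $\nu \leq Y(S)Q$ on $E$, as required.
\end{proof}

\subsection{Characterization and the Komatu--Loewner equation}
\label{subsec:char}

The preceding results combine into the main theorem.

\begin{thm} \label{thm:main}
Let $4<\kappa<8$. There is exactly one family of measures $\mu_S^{a,b}$ on non-crossing curves, indexed by the marked domains and with total masses $0<Z(S)<\infty$, that has the following properties.
\begin{enumerate}
\item[{\rm (i)}] \emph{Conformal covariance.} The measure $\mu_S^{a,b}$ has weight $h$ at $a$ and $b$, and conformal maps carry $\mu$ to $\mu$. It equals $\sle_S^{a,b}$ if $S$ is simply connected.
\item[{\rm (ii)}] \emph{Restriction.} If $(S',a,b)$ is a marked domain and $S' \subset S$ agrees with $S$ near $a$ and $b$, then \eqref{eq:restr} holds on the curves near which $S'$ agrees with $S$.
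\item[{\rm (iii)}] \emph{Domain Markov property.} Given the path $\eta$ up to a stopping time, the rest of the curve has law $\mu_{S_\eta}^{x_\eta,b}/Z(S_\eta)$.
\end{enumerate}
This family is reversible: the time reversal of $\mu_S^{a,b}$ is $\mu_S^{b,a}$. Every coloring has positive mass, and so does the set of curves that touch any given hole.
\end{thm}

\begin{proof}
Take the family of Definition~\ref{dfn:mu}. Its masses are finite by Propositions~\ref{prop:small} and \ref{prop:large}. Given a coloring, choose a thin chart around a simple arc with that coloring. We may also arrange that the chart agrees with $S$ near an arc of a given hole. By \eqref{eq:local} and (S1), the curves that lie in this chart and hit that arc have positive mass. This proves $Z(S)>0$ and the last assertion. Properties (i)--(iii) follow from Proposition~\ref{prop:basic}, and reversibility is Proposition~\ref{prop:rev}.

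Let $\mu'$ be another such family. By (i) and (ii), it agrees with $\mu$ on the curves that lie in a chart. In particular, the two families agree on final pieces. By (iii), there is a measure $\lambda'_S$ on $\varepsilon$-steps such that
\[
\mu'_S(d(\eta\gamma'))=\lambda'_S(d\eta)\,\mu'_{S_\eta}(d\gamma').
\]
Fix a chart $U$ that agrees with $S$ near $b$. Consider the steps $\eta$ that lie in $U$ and are towards $b$ in $U$. Let $w(\eta)$ be the mass of the continuations $\gamma'$ that lie in $U_\eta$. It is the same for $\mu$ and $\mu'$, it is finite, and it is positive by (S1). Since $\mu_S=\mu'_S$ on the curves lying in $U$, we get $w\lambda'_S=w\lambda_S$ on these steps. By Lemma~\ref{lem:tube}, countably many charts $U$ account for all steps. Hence $\lambda'_S=\lambda_S$. Every curve consists of finitely many steps and a final piece, so $\mu'$ is given by \eqref{eq:product}.
\end{proof}

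We finally return to the equation \eqref{eq:KL}.

\begin{cor} \label{cor:KL}
Let $D$ be a standard slit domain with $N$ slits, let $a \in \R$, and let $\gamma$ have law $\mu_D^{a,\infty}/Z(D)$. Let $\sigma$ be the first time at which $\gamma$ touches a slit or disconnects one from $\infty$. Before $\sigma$, the hulls of $\gamma$, parametrized by the half-plane capacity relative to $D$, solve \eqref{eq:KL}. The driving function $\xi$ is continuous and has quadratic variation $\kappa t$, and $(\xi(t),D_t)$ is a time-homogeneous Markov process. After $\sigma$, the curve continues in the same way in a domain with fewer slits. After at most $N$ such times it is an ordinary $\sle_\kappa$.
\end{cor}

\begin{proof}
Let $K$ be the union of the slits, and define $\sigma_n$ by \eqref{eq:sigman}. By Proposition~\ref{prop:basic}, the law of $\gamma[0,\sigma_n]$ has a density with respect to $\sle_\kappa$ in $\uhp$. Before $\sigma$, the hulls therefore form a Loewner chain in $\uhp$ whose driving function is a continuous semimartingale with quadratic variation $\kappa t$.

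By \cite[Theorem~4.6 and Proposition~4.7]{Mu19}, such a chain is a Komatu--Loewner evolution in $D$ after a time change. Let $\varphi_t$ be the conformal map between the two uniformizations. By \cite[Theorem~4.8]{Mu19}, the new driving function is $\varphi_t(W_t)$, and the capacity is multiplied by $\varphi_t'(W_t)^2$. It\^o's formula multiplies the quadratic variation by the same factor. The remaining assertions follow from Theorem~\ref{thm:main}~(i) and (iii).
\end{proof}

\begin{rem}
For $\kappa=6$ all the weights in \eqref{eq:lambda} and \eqref{eq:local} equal one. The construction then amounts to running $\sle_6$ and following both continuations at the first contact with each hole. This agrees with the locality theorem of \cite{CF18, Mu19}.

Three questions are not addressed here. We do not prove that $Z$ is smooth in the moduli, which would be needed to write the drift of $\xi$ as a logarithmic derivative. We do not treat curves joining different boundary components. We also make no claim about lattice models, whose interfaces should carry an additional weight from the complementary components that still contain holes.
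\end{rem}

\end{document}
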